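\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{proposition}[remark]{Proposition}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title{The geography of surfaces of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a minimal complex surface of general type whose Albanese morphism is generically finite, so that $4\chi(\O_X)\leq K_X^2\leq 9\chi(\O_X)$. We determine which invariants occur in the range $K_X^2\leq 8\chi(\O_X)$: all of them do, except those with $K_X^2=4\chi(\O_X)+1$ and $\chi(\O_X)\geq 2$.

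We then prescribe the irregularity $q\geq 3$ as well. There is an absolute constant $c$ such that, in the range $\chi(\O_X)\geq cq$ and $K_X^2\leq 9\chi(\O_X)-c$, a surface exists if and only if $K_X^2-4\chi(\O_X)$ equals $4(q-2)$, equals $8(q-2)$, or is at least $8(q-2)+2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a minimal surface of general type, with canonical divisor $K_X$ and irregularity $q$. Assume that $X$ has maximal Albanese dimension, which means that its image in the Albanese variety is a surface. The Severi inequality, proved by Pardini \cite{par}, and the Bogomolov--Miyaoka--Yau inequality give
\begin{equation}\label{range}
4\chi(\O_X)\leq K_X^2\leq 9\chi(\O_X).
\end{equation}

This paper is about the geography problem for these surfaces: which integers satisfying \eqref{range} are the invariants of some $X$? For surfaces of general type with no condition on the Albanese morphism, large regions of the plane were filled by Persson \cite{per} and Chen \cite{chen}, and Sommese \cite{som} proved that the ratios $K_X^2/\chi(\O_X)$ are dense in $[2,9]$. A survey of the irregular case is \cite{mp}. In maximal Albanese dimension most of the work has concerned the lower edge of \eqref{range}, that is, the small values of
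\[
\Delta(X)=K_X^2-4\chi(\O_X).
\]
Surfaces with $\Delta(X)=0$ are classified in \cite{bps1,lz}. Under the assumption $K_X^2<\frac92\chi(\O_X)$, Lu and Zuo \cite{lz} showed that $\Delta(X)\geq 4(q-2)$. Under the same assumption Conti \cite{conti} showed that $\Delta(X)$ cannot lie strictly between $4(q-2)$ and $8(q-2)$, and cannot equal $1$. Very recently Du, Ling and L\"u \cite{dll} found the least value of $K_X^2$ for each geometric genus and irregularity. As far as we know, the set of invariants that actually occur has not been determined.

Our first result determines it for surfaces of non-positive signature.

\begin{theorem}\label{thmA}
Let $x\geq 1$ and $y\leq 8x$ be integers. There exists a minimal surface $X$ of general type and maximal Albanese dimension with
\[
\chi(\O_X)=x,\qquad K_X^2=y
\]
if and only if $y=4x$, or $y\geq 4x+2$, or $(x,y)=(1,5)$.
\end{theorem}

The pair $(1,5)$ is realized by the surface of Chen and Hacon \cite{ch}. For all the other pairs we use double covers with non-negligible singularities, as Persson does. Over an irrational base it is hard to move the invariants in steps of one. We achieve this in Example \ref{exmain}, where the branch curve lies on an elliptic surface that may have double fibres and is encoded by a single divisor on a curve.

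The second result includes positive signature and also fixes the irregularity. For $q\geq 2$ put
\[
\mathcal D_q=\{4(q-2),\ 8(q-2)\}\cup\{k\in\Z\mid k\geq 8(q-2)+2\}.
\]

\begin{theorem}\label{thmB}
There is an absolute constant $c$ with the following property. Let $q\geq 3$, $x\geq cq$ and $y\leq 9x-c$ be integers. There exists a minimal surface $X$ of general type and maximal Albanese dimension with
\[
\chi(\O_X)=x,\qquad K_X^2=y,\qquad q(X)=q
\]
if and only if $y-4x\in\mathcal D_q$. The same conclusion holds for $q=2$ when $x\geq 14$ and $y\leq 7x-10$.
\end{theorem}

The surfaces of large slope come from a ball quotient by a base change, an idea due to Sommese \cite{som}, followed by a twist by an automorphism of order five. Multiple fibres allow the degree of the base change to grow while the irregularity stays fixed.

Taking $q=3$ in Theorem \ref{thmB} shows that the criterion of Theorem \ref{thmA} remains valid for all pairs outside a strip of bounded width along the line $y=9x$. We make no claim about the pairs of positive signature inside this strip. With the irregularity prescribed, we also leave open the range $x<cq$ for $q\geq3$, and the cases $x<14$ and $y>7x-10$ for $q=2$.

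\paragraph{Notation and conventions}
Varieties are complex and projective. We write $\sim$ for linear and $\equiv$ for numerical equivalence, and $\alb_X\colon X\to\Alb(X)$ for the Albanese morphism. A morphism $f$ is \emph{composed with an involution} if $f\circ\sigma=f$ for some birational involution $\sigma$ of its source. The letter $E$ denotes an elliptic curve, and $F$ denotes a general fibre of the fibration under consideration. A product $C\times E$ is regarded as fibred over $C$, and $\Gamma_\psi\subset C\times E$ is the graph of a morphism $\psi\colon C\to E$.

\section{Preliminaries}

All our examples are obtained by one of two operations. Here we record their effect on the invariants.

\subsection{Double coverings}

We follow \cite[III.7, V.22]{bhpv}. Let $Y$ be a smooth surface and $B\in|2L|$ a reduced divisor, defining a connected double cover of $Y$. Let $\widetilde X$ be its canonical resolution, and let $m_i\geq1$ be the integral part of half the multiplicity of the branch curve at the $i$-th point blown up. Then
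\begin{align}
K_{\widetilde X}^2&=2(K_Y+L)^2-2\sum(m_i-1)^2,\label{eqK}\\
\chi(\O_{\widetilde X})&=2\chi(\O_Y)+\tfrac12L\cdot(K_Y+L)-\tfrac12\sum m_i(m_i-1).\label{eqchi}
\end{align}
If a smooth surface $X$ is obtained from $\widetilde X$ by $n$ blow-downs, it follows that
\begin{equation}\label{eqdelta}
\Delta(X)=2\Delta(Y)+2K_Y\cdot L+2\sum(m_i-1)+n.
\end{equation}

A singular point of $B$ is \emph{negligible} if all the $m_i$ over it equal $1$, that is, if it has type $A$, $D$ or $E$. By a \emph{quadruple point} we mean a point of multiplicity $4$ over which, after one blow-up, the strict transform of $B$ has only negligible singularities. A \emph{$[3,3]$-point} consists of three smooth branches, any two of which meet with multiplicity $2$.

\begin{remark}\label{bisection}
Suppose that $Y$ has a smooth fibration, and that at a point of $B$ the horizontal part of $B$ meets the fibre with multiplicity at most $2$. In suitable coordinates the fibre is $t=0$, and $B$ has equation $t^e$, $t^ez$ or $t^e(z^2-t^k)$ with $e\leq1$. So the point is at worst a negligible singularity.
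\end{remark}

\begin{lemma}\label{double}
Assume that $Y$ has maximal Albanese dimension, contains no rational curves, and has $K_Y^2=\chi(\O_Y)=0$. Assume that the non-negligible singularities of $B\neq0$ are $a$ quadruple points and $b$ points of type $[3,3]$, and let $\Sigma$ be the set of these points. Then the minimal resolution $X$ of the double cover is a minimal surface of maximal Albanese dimension, and
\begin{gather*}
\chi(\O_X)=\tfrac12L\cdot(K_Y+L)-a-b,\qquad \Delta(X)=2K_Y\cdot L+2a+3b,\\
q(X)=q(Y)+h^1(Y,\mathcal I_\Sigma(K_Y+L)).
\end{gather*}
If $\chi(\O_X)>0$, then $X$ is of general type.
\end{lemma}

\begin{proof}
Over each point of $\Sigma$ exactly one $m_i$ equals $2$, and the others equal $1$. Over a $[3,3]$-point the canonical resolution has one $(-1)$-curve, and contracting it leaves an elliptic curve as the exceptional locus. Over a quadruple point or a negligible singularity the canonical class of $\widetilde X$ is relatively nef. Hence $X$ is obtained by $b$ blow-downs. Every rational curve of $X$ is contracted in $Y$, so $X$ is minimal. The first two formulas follow from \eqref{eqchi} and \eqref{eqdelta}.

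The direct image of $\omega_X$ on $Y$ is $\omega_Y\oplus\mathcal I_\Sigma(K_Y+L)$, and the higher direct images vanish. This gives the third formula. Finally $K_Y$ is nef, so $\Delta(X)\geq0$, and $\chi(\O_X)>0$ implies $K_X^2>0$.
\end{proof}

\subsection{Twisting a fibration}\label{sectwist}

Let $Z$ be a smooth surface without rational curves, fibred in curves of genus $16$ over a curve $T$ of positive genus. Let $\sigma$ be an automorphism of $Z$ over $T$ of order $5$, and put $\zeta=e^{2\pi i/5}$. We assume that:
\begin{itemize}
\item on a general fibre, $\sigma$ has five fixed points and acts by $\zeta$ on the tangent line at each of them;
\item there is a $\sigma$-invariant morphism from $Z$ to a curve $G$ of genus $2$ which is not constant on a general fibre.
\end{itemize}
By the Hurwitz formula, $F/\sigma$ has genus $2$.

Choose general points $p_1,\dots,p_\ell\in T$, with $\ell>0$, and integers $k_i\in\{1,2,3,4\}$ whose sum is divisible by $5$. Let $T'\to T$ be a $\Z/5$-cover branched exactly at these points, with local monodromy $k_i$ at $p_i$. The surface $Z'=Z\times_TT'$ is smooth, and $\Z/5$ acts diagonally on it, through $\sigma$ on the first factor. We call the minimal resolution $X$ of the quotient the \emph{twist of $Z$ of type $(k_1,\dots,k_\ell)$}. Its invariants are computed in the same way as those of an isotrivial fibration \cite{ser}.

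\begin{lemma}\label{twist}
The surface $X$ is minimal, has maximal Albanese dimension, and has $q(X)=g(T)+2$. The pair $(\chi,K^2)$ of $X$ is obtained from that of $Z$ by adding, for each $i$,
\[
(6,39)\ \text{ if }k_i=1,\qquad (7,46)\ \text{ if }k_i=2,3,\qquad (8,48)\ \text{ if }k_i=4.
\]
\end{lemma}

\begin{proof}
The map $Z'\to Z$ is totally ramified along $\ell$ smooth fibres. Writing $e$ for the topological Euler characteristic, we get
\[
K_{Z'}^2=5K_Z^2+240\ell,\qquad e(Z')=5e(Z)+120\ell.
\]
The group has five fixed points over each $p_i$ and no others. They give singularities of type $\frac15(1,k_i)$. For $k_i=1$, $k_i\in\{2,3\}$ and $k_i=4$, the resolution of such a point is a chain of $l_i=1,2,4$ curves, and it lowers $K^2$ by $\frac95,\frac25,0$ respectively. Thus $p_i$ raises $K^2$ by $39,46,48$, and raises $e$ by $23+5(l_i+1)=33,38,48$. Noether's formula gives the increments of $\chi$.

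A rational curve of $X$ lies in a fibre over $T$. Away from the $p_i$ the fibres are those of $Z$, and over $p_i$ they consist of $F/\sigma$ and the resolution chains. So $X$ has no $(-1)$-curves.

The morphism $X\to T\times G$ is surjective. Hence $X$ has maximal Albanese dimension and $q(X)\geq g(T)+2$. Conversely, let $F$ be the fibre of $Z'\to T'$ over the point above $p_1$. Taking invariants in the exact sequence
\[
0\to H^0(T',\omega_{T'})\to H^0(Z',\Omega^1_{Z'})\to H^0(F,\omega_F)
\]
gives $q(X)\leq g(T)+g(F/\sigma)=g(T)+2$.
\end{proof}

\section{Examples}

This section contains the constructions for the existence statements. We begin with a known one, which covers the case where $\Delta$ is a multiple of $4$; see \cite[Example 3]{xiao}, \cite[Example 7.1]{man} and \cite[Example 3.1]{conti}.

\begin{example}[Double covers of a product]\label{exprod}
Let $Y=C\times E$ with $g(C)=\beta+1\geq1$. Let $B$ consist of two distinct constant sections and $2w$ distinct fibres, where $w\geq0$ and $\beta+w>0$. Lemma \ref{double} gives
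\[
\chi(\O_X)=\beta+w,\qquad\Delta(X)=4\beta.
\]
If $w>0$, then $L$ is ample and $q(X)=\beta+2$.
\end{example}

Double covers of a quotient $(D\times E)/(\Z/2)$, for an action that is free on both factors, appear in \cite[Example 3.3]{conti}. We need to allow fixed points on $D$ and non-negligible singularities on the branch curve.

\begin{example}[Double covers attached to a divisor on a curve]\label{exmain}
Let $D$ be a curve of genus $\beta+1$ with an involution $\iota$ such that $g(D/\iota)\geq1$. Let $\epsilon\in E$ be a point of order two. The involution $(p,z)\mapsto(\iota p,z+\epsilon)$ of $D\times E$ has no fixed points; let $Y$ be the quotient. It is finite over $D/\iota\times E/\epsilon$, so it satisfies the hypotheses of Lemma \ref{double}. Moreover $q(Y)=g(D/\iota)+1$.

Let $N$ be a $\iota$-invariant divisor of degree $m$ on $D$, and let $A\in|2N|$. Assume that $A\neq\iota A$ and that, for every $p\in D$, the pair
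\[
(i,j)=(\mult_pA,\ \mult_{\iota p}A)
\]
is, up to order, one of
\begin{equation}\label{pairs}
(0,0),\quad(0,1),\quad(1,1),\quad(0,4),\quad(1,3).
\end{equation}
Let $a$ be the number of points with ordered pair $(i,j)=(0,4)$, and $b$ the number with $(i,j)=(1,3)$.

The divisor $N_E=(0)+(\epsilon)$ on $E$ is invariant under translation by $\epsilon$. So the sum of the pull-backs of $N$ and $N_E$ descends to a divisor $L$ on $Y$, with
\[
L^2=2m,\qquad K_Y\cdot L=2\beta.
\]
Let $\xi\in H^0(2N_E)$ have divisor $4(0)$, and let $\xi'$ be its translate by $\epsilon$. Let $\alpha\in H^0(2N)$ have divisor $A$, and put $\alpha'=\iota^*\alpha$. The section
\[
\alpha\xi+\alpha'\xi'
\]
is invariant, so it defines a curve $B\in|2L|$. We study its singularities on the \'etale cover $D\times E$.

The fibre over $p$ occurs with multiplicity $\min(i,j)\leq1$. The horizontal part is the fibre product of the non-constant maps $-\alpha'/\alpha\colon D\to\PP^1$ and $\xi/\xi'\colon E\to\PP^1$. Hence $B$ is reduced. The function $\xi/\xi'$ is the square of a function of degree two, so its ramification indices outside $\{0,\epsilon\}$ are at most $2$. By Remark \ref{bisection}, the singularities off $D\times\{0,\epsilon\}$ are negligible.

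The curves $D\times\{0\}$ and $D\times\{\epsilon\}$ are exchanged by the involution, so it remains to look at the points $(p,0)$. There the equation is $t^iz^4+t^j$ in suitable coordinates. Among the pairs \eqref{pairs} and their transposes, only two give a singular point: $(0,4)$ gives the quadruple point $z^4+t^4$, and $(1,3)$ gives the $[3,3]$-point $t(z^4+t^2)$. Lemma \ref{double} now yields a surface with
\begin{equation}\label{maininv}
\chi(\O_X)=\beta+m-a-b,\qquad\Delta(X)=4\beta+2a+3b.
\end{equation}
\end{example}

We apply this construction twice, first with $m$ small and then with $m$ large.

\begin{example}[Hyperelliptic base]\label{exhyp}
Let $\beta,a,b,w\geq0$ be integers such that $1\leq a+b\leq\beta+2$, and such that $w$ is even if $\beta$ is even. We construct a surface with
\begin{equation}\label{hypinv}
\chi(\O_X)=\beta+a+b+w,\qquad\Delta(X)=4\beta+2a+3b.
\end{equation}

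Let $D$ be the smooth curve of genus $\beta+1$ with affine equation
\[
u^2=\prod_{i=1}^{\beta+2}(v^2-i^2),
\]
and let $\iota(v,u)=(-v,-u)$. If $\beta$ is even, $\iota$ has no fixed points. If $\beta$ is odd, its fixed points are the two points at infinity. In both cases the target of $\rho\colon D\to D/\iota$ has positive genus. Put $P_i=(i,0)$, choose general points $Q_1,\dots,Q_w$, and set
\[
A=\sum_{i=1}^{a}4P_i+\sum_{i=a+1}^{a+b}(3P_i+\iota P_i)+\sum_{k=1}^w(Q_k+\iota Q_k).
\]

Each $2P_i$ is linearly equivalent to the divisor of zeros of $v$, which is a fibre of $\rho$. Therefore $A\sim\rho^*A_0$ for a divisor $A_0$ of degree $m=2a+2b+w$. If $m$ is even, write $A_0\sim2N_0$ and take $N=\rho^*N_0$. If $m$ is odd, then $\beta$ is odd and $\iota$ has a fixed point $R$. In this case write $A_0\sim\rho(R)+2N_0$ and take $N=R+\rho^*N_0$. In either case $N$ is invariant and $A\in|2N|$, so \eqref{maininv} gives \eqref{hypinv}.

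For $\beta=w=0$ and $a+b=1$ we get double covers of abelian surfaces with $\chi=1$ and $K^2=6$ or $7$. Such surfaces were found by Penegini and Polizzi \cite{pp} and by Rito \cite{rito}.
\end{example}

\begin{example}[Prescribed irregularity, with two double fibres]\label{exq}
Let $q\geq2$, $a,b\geq0$ and $x\geq4q-4+a+b$. We construct a surface with
\[
q(X)=q,\qquad\chi(\O_X)=x,\qquad\Delta(X)=8(q-2)+4+2a+3b.
\]

Let $D$ be a double cover of a curve of genus $q-1$, branched at two points, with covering involution $\iota$. Then $\beta=2q-3$. Put $m=x-\beta+a+b$ and $N=mR$, where $R$ is a fixed point. Choose general points $P_1,\dots,P_{a+b}$ and let
\[
A_0=\sum_{i=1}^{a}4P_i+\sum_{i=a+1}^{a+b}(3P_i+\iota P_i).
\]
The divisor $2N-A_0$ has degree at least $2g(D)+2$, so it is very ample. For a general $A_1\in|2N-A_0|$, the divisor $A=A_0+A_1$ satisfies the conditions of Example \ref{exmain}. This gives the stated values of $\chi$ and $\Delta$.

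The preimage of $\Sigma$ in $D\times E$ consists of $2(a+b)$ points with distinct images in $D$. These images impose independent conditions on $|K_D+N|$, because $m>2(a+b)$. Since $|N_E|$ is free, the points impose independent conditions on the pull-back of $K_Y+L$, whose $H^1$ vanishes. Taking invariants we get $H^1(\mathcal I_\Sigma(K_Y+L))=0$. Thus $q(X)=q(Y)=q$.
\end{example}

\begin{example}[Prescribed irregularity, without multiple fibres]\label{exjets}
Let $q\geq2$, $a,b\in\{0,1\}$ and $x\geq4q+6$. We construct a surface with
\[
q(X)=q,\qquad\chi(\O_X)=x,\qquad\Delta(X)=8(q-2)+2a+3b.
\]

Let $C$ be a curve of genus $q-1$ that is a triple cover of $E$. Let $\psi\colon C\to E$ be either this cover or the zero map. On $Y=C\times E$ take
\[
L=\Gamma_0+\Gamma_\psi+kF,\qquad k\geq q+4.
\]
Then $K_Y\cdot L=4(q-2)$, and $L^2/2=\deg\psi+2k$ can be any integer at least $2q+10$.

Fix two distinct fibres $F_1,F_2$. Graphs are nef and $\Gamma_0+F$ is ample, so Kodaira vanishing gives
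\[
H^1(2L-5F_1-5F_2)=0=H^1(2L-5F_1-5F_2-F')
\]
for every fibre $F'$. Hence the restriction of a section of $2L$ to $5F_1+5F_2$ can be prescribed arbitrarily, and $|2L-5F_1-5F_2|$ is free.

Near $F_i$, a fibrewise translation by a local determination of $\psi/2$ identifies $2L$ with the pull-back of $\O_E(4(0))$. Let $t$ be a local equation of $F_i$, and let $\xi,\xi'$ be as in Example \ref{exmain}. Along $F_1$ prescribe $\xi+t^4\xi'$ if $a=1$. Along $F_2$ prescribe $t(\xi+t^2\xi')$ if $b=1$. In the other cases prescribe $\xi+t\xi'$. By Bertini's theorem, a general section with these restrictions defines a curve $B$ that is smooth off $F_1\cup F_2$. Its only singularities on these fibres are $a$ quadruple points and $b$ points of type $[3,3]$.

Finally, $H^1(K_Y+L)=H^1(K_Y+L-F_1-F_2)=0$ and $L|_{F_i}$ is free. So $H^1(\mathcal I_\Sigma(K_Y+L))=0$, and Lemma \ref{double} gives the required invariants.
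\end{example}

For $\beta=0$, Example \ref{exhyp} reaches only one parity of $\chi$. The next example supplies the other.

\begin{example}[Three series over abelian surfaces]\label{exab}
For every $k\geq0$ we construct surfaces with
\[
(\chi(\O_X),\Delta(X))=(2k+2,\,2),\quad(2k+2,\,3),\quad(2k+3,\,5).
\]
Recall that on an abelian surface a divisor whose numerical class is divisible by two is divisible by two in the Picard group.

(i) Let $E=\C/\Z[i]$ and $Y=E\times E$. Using $\Gamma_\phi\cdot\Gamma_\psi=|\phi-\psi|^2$ and intersecting with $F$ and with all graphs, one finds
\[
\Gamma_i+\Gamma_{1-i}\equiv\Gamma_0+\Gamma_1+2F.
\]
Let $B$ be the sum of $\Gamma_0,\Gamma_1,\Gamma_i,\Gamma_{1-i}$ and $2k$ general fibres. Then $L\equiv\Gamma_0+\Gamma_1+(k+1)F$ and $L^2/2=2k+3$. The components are pairwise transverse, and only the origin lies on four of them. So $(a,b)=(1,0)$, which gives the first series.

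(ii) Let $\Theta$ be a curve of genus $2$ that is a double cover of an elliptic curve $C$, with ramification points $r_0,r_1$. Embed $\Theta$ in its Jacobian $Y$. The cover extends to a smooth elliptic fibration $f\colon Y\to C$ with $\Theta\cdot F=2$. Let $F_0,F_1$ be the fibres through $r_0,r_1$; they are tangent to $\Theta$. Let $\Theta'\neq\Theta$ be the translate of $\Theta$ by $r_0-r_1$.

The curves $\Theta,\Theta',F_0$ are tangent at $r_0$, and any two of them have intersection number $2$. Thus their sum has a $[3,3]$-point and no other singularity. Let $B$ be this sum plus $2k+1$ general fibres. Then $L\equiv\Theta+(k+1)F$, $L^2/2=2k+3$ and $(a,b)=(0,1)$. This gives the second series.

(iii) Keep the notation of (ii), and let $F'$ be a general fibre. The system $|\Theta+F_1+F'|$ has dimension $4$. A member through $r_i$ either contains $F_i$ or cuts out $2r_i$ on it. Hence the members that pass through $r_0$ and are singular at $r_1$ form a system $\Lambda$ of dimension at least $4-1-2=1$. The only member of $\Lambda$ containing $\Theta$ is $\Theta+F_1+F'$. This member is reduced, is smooth at $r_0$, and does not contain $F_0$. A general $G\in\Lambda$ therefore has the same three properties, and it does not contain $\Theta$.

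The divisor $G|_\Theta$ contains $2r_0+2r_1$. Now $\Theta|_\Theta\sim K_\Theta$ is linearly equivalent to a fibre of the double cover $\Theta\to C$, and each $2r_i$ is such a fibre. Since $F'$ is general, the residual divisor is linearly equivalent to a general fibre of $\Theta\to C$. It is then equal to that fibre, because a non-canonical divisor of degree two on $\Theta$ does not move. So $G$ meets $\Theta$ with multiplicity exactly $2$ at $r_0$ and $r_1$, and transversally elsewhere.

Let $B$ be the sum of $\Theta,G,F_0,F_1$ and $2k$ general fibres. It has a $[3,3]$-point at $r_0$. At $r_1$ the curve $G$ has multiplicity $2$, and its tangent cone does not contain the common tangent of $\Theta$ and $F_1$. In particular $F_1\not\subset G$, so $B$ is reduced and has multiplicity $4$ at $r_1$. After blowing up $r_1$, the strict transforms of $\Theta$ and $F_1$ meet transversally, away from that of $G$, and the latter has at most a double point over $r_1$. Thus $r_1$ is a quadruple point. The remaining singularities of $B$ are nodes or singular points of $G$ alone, and these are negligible by Remark \ref{bisection}. Here $L\equiv\Theta+(k+2)F$, $L^2/2=2k+5$ and $(a,b)=(1,1)$. This gives the third series.
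\end{example}

The last example starts from a quotient of one of Hirzebruch's ball quotients \cite{hir}. Quotients of this kind were studied by Ishida \cite{ish} and by Bauer and Catanese \cite{bc}. We verify the properties that we need.

\begin{example}[Twisted base changes of a ball quotient]\label{exball}
Let $\Pi=\overline M_{0,5}$ be the del Pezzo surface of degree five. Its ten lines $L_{ij}$, $1\leq i<j\leq5$, have sum $-2K_\Pi$, and two of them meet exactly when their pairs of indices are disjoint. Forgetting the $k$-th point defines a conic bundle $f_k\colon\Pi\to\PP^1$. The four lines with an index equal to $k$ are sections of $f_k$, and the other six form its three singular fibres.

A $(\Z/5)^2$-cover branched along the lines is given by local monodromies $\gamma_{ij}=\gamma_{ji}$ such that $\sum_j\gamma_{ij}=0$ for each $i$. We take
\[
\begin{array}{c|cccccc}
ij&12,\,13&23&14,\,24,\,34&45&15&25,\,35\\\hline
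\gamma_{ij}&(1,4)&(3,4)&(0,1)&(0,2)&(3,1)&(1,1)
\end{array}
\]
At each of the $15$ nodes the two monodromies are independent, so the cover $S$ is smooth. Its canonical class is numerically the pull-back of $-\frac35K_\Pi$. The complement of the lines has Euler characteristic $2$, so
\[
K_S^2=45,\qquad e(S)=25\cdot2-10\cdot5+15=15,\qquad\chi(\O_S)=5.
\]

Consider the map $S\to\PP^1$ induced by $f_5$. A general fibre is a $(\Z/5)^2$-cover of a line with monodromies $\gamma_{15},\dots,\gamma_{45}$, so it is connected of genus $16$. There are three singular fibres, each equal to five times a union of two curves of genus $2$. The subgroup generated by $(0,1)$ fixes exactly five points of a general fibre, namely those over $L_{45}$. A suitable generator $\sigma$ acts by $\zeta$ on the tangent line at all of them. The first coordinate of $\gamma$ is the pull-back by $f_4$ of the monodromy $(1,1,3)$ of a $\Z/5$-cover $G\to\PP^1$ of genus $2$. This gives a $\sigma$-invariant morphism $S\to G$ which is not constant on a general fibre.

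Let $q\geq3$, and write $q-3=2j+s$ with $j\geq0$ and $s\in\{0,1\}$. For every $n\geq q$ we construct a curve $T$ of genus $q-2$ and a map $T\to\PP^1$ of degree $30n$. The matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}
\]
and their product act on $\PP^1(\mathbb F_5)$ as $5$-cycles, and they generate a transitive group. They define a cover $T_1\to\PP^1$ of degree $6$ branched over the three critical values of $f_5$, with ramification indices $(5,1)$ over each. The curve $T_1$ is elliptic. Let $T_n\to T_1$ be an isogeny of degree $n$. Then $T_n$ has $3n$ unramified points over the critical values.

Let $T\to T_n$ be a connected cover of degree $5$, totally ramified over $j$ of these points and simply branched over $2s$ general points. Such a cover exists by Riemann's existence theorem. Indeed, we can assign the same transposition to the simple branch points, and a product of $5$-cycles is a commutator in the symmetric group on five letters. If $j=0$, we send the two standard generators of $\pi_1(T_n)$ to a $5$-cycle and the identity. The Hurwitz formula gives $g(T)=1+2j+s=q-2$.

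Let $Z$ be the normalization of $S\times_{\PP^1}T$. Over the critical values the ramification indices of $T$ are $1$ or $5$, and the fibres of $S$ have multiplicity $5$. So $Z\to S$ is \'etale there. It follows that $Z$ is smooth, and that $Z\to S$ is finite of degree $30n$ and simply ramified along $2s$ smooth fibres. Therefore
\begin{equation}\label{ballinv}
\chi(\O_Z)=150n+15s,\qquad K_Z^2=1350n+120s.
\end{equation}
The fibration $Z\to T$ has no rational curves and satisfies the assumptions of Section \ref{sectwist}. By Lemma \ref{twist}, each of its twists is a minimal surface of general type and maximal Albanese dimension with irregularity $q$.
\end{example}

\section{Severi type inequalities}

We turn to the obstructions. Throughout this section $X$ is a minimal surface of general type and maximal Albanese dimension, and $q=q(X)$. We use the following known results.

\begin{theorem}\label{known}
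\begin{enumerate}
\item {\rm\cite{par}} $\Delta(X)\geq0$.
\item {\rm\cite[Appendix]{deb}} $\chi(\O_X)\geq q-3$.
\item {\rm\cite[Theorems 1.3 and 3.1]{lz}} If $K_X^2<\frac92\chi(\O_X)$, then $\alb_X$ is composed with an involution and $\Delta(X)\geq4(q-2)$.
\end{enumerate}
\end{theorem}

The next proof follows the case analysis of Lu and Zuo \cite{lz} and of Conti \cite[Theorem 1.2]{conti}, to whom the gap between $4(q-2)$ and $8(q-2)$ is due. Keeping track of parity also excludes the value $8(q-2)+1$.

\begin{proposition}\label{gaps}
Assume that $\alb_X$ is composed with an involution. Then $\Delta(X)\neq1$. If moreover $\chi(\O_X)>22(q-2)$, then $\Delta(X)\in\mathcal D_q$.
\end{proposition}

\begin{proof}
Let $Y$ be the minimal model of the quotient by the involution. It has maximal Albanese dimension and irregularity $q$. The surface $X$ is the minimal model of a double cover of $Y$ with branch curve $B\in|2L|$, and every term on the right of \eqref{eqdelta} is non-negative.

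Suppose first that $Y$ is not of general type. Then it is abelian, or it is properly elliptic over a curve of genus $q-1$, with every fibre a multiple of a smooth curve. In both cases $Y$ satisfies the hypotheses of Lemma \ref{double}. If the singularities of $B$ are negligible, then $\Delta(X)=2K_Y\cdot L$. Otherwise $\Delta(X)\geq2K_Y\cdot L+2$. Hence $\Delta(X)\in\mathcal D_q$ as soon as $K_Y\cdot L\geq4(q-2)$. This inequality holds if $Y$ is abelian. By the canonical bundle formula, it also holds if $Y$ is elliptic and $L\cdot F\geq2$. Since $X$ is of general type, the only remaining case is $L\cdot F=1$. Then there are no multiple fibres, the singularities of $B$ are negligible by Remark \ref{bisection}, and $\Delta(X)=4(q-2)$. As $1\notin\mathcal D_q$, both assertions hold.

Suppose now that $Y$ is of general type. We claim that
\begin{equation}\label{twice}
\Delta(X)=2\Delta(Y)\quad\text{or}\quad\Delta(X)\geq2\Delta(Y)+2.
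\end{equation}
This is clear from \eqref{eqdelta} if $K_Y\cdot L>0$. If $K_Y\cdot L=0$, then $B$ is contracted in the canonical model of $Y$. The normalization of that model in $\C(X)$ is then \'etale over it in codimension one, so it is the canonical model of $X$. Hence $K_X^2=2K_Y^2$ and $\Delta(X)$ is even, which proves the claim. In particular $\Delta(X)\neq1$, and this completes the proof if $q=2$.

Finally let $q\geq3$ and $\chi(\O_X)>22(q-2)$. We may assume that $\Delta(X)\leq8(q-2)+1$. By \eqref{eqdelta}, both $\Delta(Y)$ and $K_Y\cdot L$ are at most $4(q-2)$. Theorem \ref{known} gives
\[
K_Y^2\geq4\max\{1,q-3\}\geq2(q-2),
\]
so $L^2\leq8(q-2)$ by the Hodge index theorem. Now \eqref{eqchi} gives $\chi(\O_X)\leq2\chi(\O_Y)+6(q-2)$, whence
\[
\chi(\O_Y)>8(q-2)\geq2\Delta(Y).
\]
This says that $K_Y^2<\frac92\chi(\O_Y)$. Theorem \ref{known} then forces $\Delta(Y)=4(q-2)$, and \eqref{twice} gives $\Delta(X)=8(q-2)$.
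\end{proof}

The pair $(\chi,K^2)=(2,9)$ has $\Delta=1$ but lies on the line $K^2=\frac92\chi$, so Theorem \ref{known}(3) does not apply to it. We show that the involution exists on this line too. The proof is that of \cite{lz}, in the form given by Barja, Pardini and Stoppino \cite{bps2}, with one extra term in Clifford's inequality.

Here is what we need from \cite{bps2}. Let $H$ be a very ample divisor on $\Alb(X)$. Let $X_d\to X$ be the connected \'etale cover induced by multiplication by $d$, and let $C_d\subset X_d$ be the preimage of a general member of $|H|$ under the induced map $X_d\to\Alb(X)$. The curve $C_d$ is smooth, nef and big, so $\Pic^0(\Alb(X))$ injects into $\Pic^0(C_d)$. Assume that $\alb_X$ is not composed with an involution and that $d$ is a large prime.
\begin{itemize}
\item[(B1)] The map $C_d\to\Alb(X)$ is not composed with an involution \cite[Proposition 2.8, Lemma 2.9]{bps2}.
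\item[(B2)] Let $W$ be $X_d$ or $C_d$, and let $\mathcal L$ be a line bundle on $W$. Pull back $W$, $C_d$ and $\mathcal L$ by multiplication by a sufficiently large and divisible integer, and twist by a general $\eta\in\Pic^0(\Alb(X))$. The resulting complete linear system cuts out on the connected preimage of $C_d$ a system which is empty or defines a map of degree different from $2$ onto its image. This follows from (B1) by \cite[Proposition 2.5, Corollary 3.9]{bps2}.
\end{itemize}

\begin{proposition}\label{strict}
If $\alb_X$ is not composed with an involution, then $K_X^2>\frac92\chi(\O_X)$.
\end{proposition}

\begin{proof}
Put $\chi=\chi(\O_X)$ and $M=\alb_X^*H$. The divisor $M$ comes from the canonical model of $X$. So we can fix $\varepsilon>0$ such that
\[
K_X-\varepsilon M\text{ is nef},\qquad4\varepsilon M^2\leq K_X\cdot M,\qquad2\varepsilon K_X\cdot M\leq1.
\]
Take a large prime $d$. Then take a further cover $X'\to X_d$ and a general $\eta$ as in (B2), suitable for the finitely many systems below. Let $C$ be the preimage of $C_d$, let $\nu\geq d^4$ be the degree of $X'\to X$, and set
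\[
\kappa=K_{X'}\cdot C=\frac{\nu\,K_X\cdot M}{d^2},\qquad\mu=C^2=\frac{\nu M^2}{d^4},\qquad J=\lfloor\varepsilon d^2\rfloor.
\]
As $d\to\infty$, both $\kappa$ and $d^2$ are $o(\nu)$.

For $j\geq0$ let $V_j$ be the restriction of $H^0(K_{X'}+\eta-jC)$ to $C$, and let $r_j=\dim V_j$. We have $V_j=0$ for $j>\kappa/\mu=O(d^2)$, and $\sum r_j=\nu\chi$ by generic vanishing. Since $|C|$ is free, multiplication by a section of $\O(C)$ embeds $V_{j+1}$ in $V_j$. Hence there is an index $t$ such that $V_j$ defines a birational map exactly when $j<t$. Put
\[
u=\sum_{j<t}r_j,\qquad v=\sum_{j\geq t}r_j.
\]

\emph{Step 1: products of sections.} By Clifford's theorem the moving part of a non-zero $V_j$ has degree at least $2r_j-2$. So Castelnuovo's general position argument gives $\dim V_j^2\geq3r_j-3$ for $j<t$, where $V_j^2$ is the span of the products of two elements. For every $j$ we have $\dim V_j^2\geq2r_j-1$. Let $W_i$ be the restriction of $H^0(2K_{X'}+2\eta-iC)$ to $C$. The dimensions of the $W_i$ are non-increasing, their sum is $\nu(K_X^2+\chi)$, and $W_{2j}\supseteq V_j^2$. Therefore $\nu(K_X^2+\chi)\geq6u+4v-o(\nu)$, that is,
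\begin{equation}\label{first}
\nu K_X^2\geq5u+3v-o(\nu).
\end{equation}

\emph{Step 2: Xiao's estimate \cite{xiao}.} For $j\leq J$ put $P_j=K_{X'}+\eta-jC$. For $j>J$ let $P_j$ be the moving part of $|K_{X'}+\eta-jC|$, as long as this system is non-empty. The $P_j$ are nef and $P_j-P_{j+1}-C$ is effective. With $\delta_j=P_j\cdot C\leq\kappa$ we get $P_j^2-P_{j+1}^2\geq\delta_j+\delta_{j+1}$, and so
\begin{equation}\label{xiao}
\nu K_X^2\geq2\sum\delta_j-2\kappa.
\end{equation}
We always have $\delta_j\geq2r_j-2$. For $j\geq t$ and $r_j\geq2$, the map given by $V_j$ has degree at least $3$ by (B2). Thus $\delta_j\geq3r_j-3$ for $j\geq t$.

If $t\leq J$, then $u\leq J\kappa\leq\nu/2$. In this case \eqref{xiao} gives
\begin{equation}\label{caseone}
\nu K_X^2\geq4u+6v-o(\nu)\geq5\nu\chi-o(\nu).
\end{equation}

\emph{Step 3: the extra term.} Suppose that $t>J$. For $j\leq J$ put $D_j=((j+1)C-\eta)|_C$, so that $V_j\subseteq H^0(K_C-D_j)$. For large $d$ we have $\deg D_j\leq\kappa/2\leq g(C)-1$. We claim that
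\[
3h^0(D_j)\leq\deg D_j+4.
\]
This is clear if $h^0(D_j)\leq1$, or if $|D_j|$ defines a map of degree at least $3$. Otherwise the map is birational by (B2). Then, as in Step 1, $3h^0(D_j)-3\leq h^0(2D_j)$, and $h^0(2D_j)\leq\deg D_j+1$ by Clifford's theorem. This proves the claim.

Riemann--Roch now gives
\[
r_j\leq\frac{\kappa+\mu}2-\frac23(j+1)\mu+\frac43,\qquad\text{so}\qquad\delta_j=\kappa-j\mu\geq2r_j+\frac{j\mu}3-3.
\]
Inserting this in \eqref{xiao} we get $\nu K_X^2\geq4u+6v+\frac13J^2\mu-o(\nu)$. Averaging with \eqref{first} gives
\begin{equation}\label{casetwo}
\nu K_X^2\geq\tfrac92\nu\chi+\tfrac16\nu\varepsilon^2M^2-o(\nu).
\end{equation}
For every large prime $d$ one of \eqref{caseone} and \eqref{casetwo} holds. Divide by $\nu$ and let $d\to\infty$. Since $M^2>0$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The necessity comes from Section 4. For the existence we match each admissible pair with one of Examples \ref{exprod}, \ref{exhyp} and \ref{exab}.

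\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $X$ exists. Then $y\geq4x$ by Theorem \ref{known}. If $y=4x+1$ and $x\geq2$, then $y\leq\frac92x$. So $\alb_X$ is composed with an involution by Proposition \ref{strict}, and this contradicts Proposition \ref{gaps}.

Conversely, let $(x,y)$ be as in the statement and put $\Delta=y-4x$. The condition $y\leq8x$ means that $x\geq\lceil\Delta/4\rceil$. The pair $(1,5)$ is realized by the triple cover of an abelian surface constructed in \cite{ch}. If $\Delta=4\beta$, use Example \ref{exprod} with $w=x-\beta$.

In all the other cases we can write $\Delta=4\beta+\delta$ with $\beta\geq0$ and $\delta\in\{2,3,5\}$. Define $(a,b)$ and $(a',b')$ by the table
\[
\begin{array}{c|ccc}
\delta&2&3&5\\\hline
(a,b)&(1,0)&(0,1)&(1,1)\\
(a',b')&(0,2)&(2,1)&(0,3)
\end{array}
\]
Then $2a+3b=\delta$ and $\beta+a+b=\lceil\Delta/4\rceil$, so $w=x-\beta-a-b$ is non-negative. There are three cases.
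\begin{itemize}
\item If $\beta$ is odd or $w$ is even, use Example \ref{exhyp} with the data $(\beta,a,b,w)$.
\item If $\beta\geq2$ is even and $w$ is odd, put $w'=x-(\beta-1)-a'-b'$. Since $a'+b'\leq a+b+2$, we have $w'\geq w-1\geq0$. Moreover $2a'+3b'=\delta+4$ and $a'+b'\leq3\leq(\beta-1)+2$. As $\beta-1$ is odd, Example \ref{exhyp} applies to $(\beta-1,a',b',w')$ and gives the required invariants.
\item If $\beta=0$ and $w$ is odd, then either $\Delta\in\{2,3\}$ and $x$ is even, or $\Delta=5$ and $x\geq3$ is odd. These are the three series of Example \ref{exab}.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The double covers realize the slopes from $4$ to $7$, and the twists of Example \ref{exball} realize those from $46/7$ to $9$. We check that the two ranges overlap.

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $c\geq22$. Suppose that $X$ exists and that $\Delta(X)\notin\mathcal D_q$. Then $\Delta(X)\leq8(q-2)+1<x/2$, so $\alb_X$ is composed with an involution by Theorem \ref{known}. Since $x>22(q-2)$, this contradicts Proposition \ref{gaps}. The argument also applies when $q=2$ and $x\geq14$.

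Conversely, let $\Delta=y-4x\in\mathcal D_q$. First we realize the triple when
\begin{equation}\label{low}
q\geq2,\qquad x\geq4q+6,\qquad y\leq7x-4q-2.
\end{equation}
If $\Delta=4(q-2)$, use Example \ref{exprod} with $\beta=q-2$ and $w=x-\beta>0$. If $\Delta-8(q-2)\in\{0,2,3,5\}$, use Example \ref{exjets}. Otherwise write $\Delta=8(q-2)+4+2a+3b$ with $0\leq a\leq2$ and $b\geq0$. Then
\[
3(4q-4+a+b)=\Delta+4q+a\leq3x
\]
by \eqref{low}, so Example \ref{exq} applies. This completes the proof for $q=2$.

Now let $q\geq3$, and use the coordinates $(x,z)$ with $z=9x-y$. By \eqref{ballinv}, the surface $Z$ of Example \ref{exball} has coordinates $(150n+15s,15s)$, where $n\geq q$ is arbitrary. We form the type of a twist by concatenating the blocks
\[
(2,3),\qquad(1,4),\qquad(1,1,3),\qquad(1,2,2),
\]
each of which has sum $5$. By Lemma \ref{twist} they contribute, respectively, the vectors
\[
v_1=(14,34),\qquad v_2=(14,39),\qquad v_3=(19,47),\qquad v_4=(20,49).
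\]
Increasing $n$ by one contributes $v_0=(150,0)$. Let $\mathcal S$ be the monoid generated by $v_0,\dots,v_4$. Then every point of
\[
(150q+15s,\,15s)+v_1+\mathcal S
\]
is realized by a surface of irregularity $q$.

The group generated by $\mathcal S$ is $\Z^2$, because it contains
\[
v_4-v_3=(1,2),\qquad v_2-v_1=(0,5),\qquad v_1-14\,(1,2)=(0,6).
\]
Write each of the finitely many lattice points of the parallelogram spanned by $v_0$ and $v_1$ as a difference of two elements of $\mathcal S$. Let $w_0$ be the sum of the elements that are subtracted. Then $w_0+v\in\mathcal S$ for every lattice point $v$ of the cone spanned by $v_0$ and $v_1$, which is the cone $0\leq z\leq\frac{17}7x$. The vector $w_0$ does not depend on $q$. Hence there is an absolute constant $c_1$ such that all the lattice points with
\begin{equation}\label{high}
c_1\leq z\leq\tfrac{17}7(x-c_1q)
\end{equation}
are realized with irregularity $q$.

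The last inequality of \eqref{low} reads $z\geq2x+4q+2$. Choose $c\geq\max\{22,c_1\}$ so large that $x\geq cq$ implies
\[
\tfrac{17}7(x-c_1q)\geq2x+4q+2.
\]
Then every pair with $x\geq cq$ and $z\geq c$ satisfies \eqref{low} or \eqref{high}, and the theorem follows.
\end{proof}

\end{document}
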